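\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathfrak A}
\newcommand{\Pol}{\mathfrak P}
\newcommand{\W}{\mathfrak W}
\newcommand{\Oo}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}

\title[Causal completion for an interacting field]{On the causal completion problem for an interacting Klein--Gordon field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study whether the observables of a quantum field in a disconnected region generate those in its causal completion. We prove that they do, to all orders of perturbation theory, for polynomial interactions of even degree at least four on any smooth four-dimensional globally hyperbolic spacetime. In particular, the correlations near two timelike separated points determine the state in the whole diamond between them, which is false for free fields. The argument combines higher order linearization with line sources that emit Gaussian beams.
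\end{abstract}
\maketitle

\section{Introduction}

Consider the quantum field governed by the equation
\[
P\phi+\lambda V'(\phi)=0,\qquad P=-\square_g+m^2+\xi R_g .
\]
Here $(M,g)$ is a smooth globally hyperbolic spacetime of signature $(-,+,+,+)$, $m\geq0$, $\xi\in\mathbb R$, and $V$ is a real polynomial of the form
\[
V(\phi)=\frac{\phi^{k+1}}{(k+1)!}+\text{lower order terms},\qquad k\geq 3\text{ odd}.
\]
We fix a smooth Cauchy temporal function $t$ on $M$ \cite{BS}. The retarded and advanced Green operators of $P$ are denoted by $G$ and $G_-$. They act on functions with past compact and future compact support, respectively \cite{Bar}. We write $\langle f,u\rangle=\int fu\,\dd V_g$.

The field is constructed as a formal power series in $\lambda$ with coefficients in the algebra $\A$ of Wick polynomials \cite{BF,HW1}. Let $\omega_2$ be the two-point function of a quasifree Hadamard state. The elements of $\A$ are the polynomials
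\[
A(w)=\sum_n\langle a_n,w^{\otimes n}\rangle
\]
on the space of smooth complex solutions of $Pw=0$. The kernel $a_n\in\mathcal E'(M^n)$ is symmetric, and at no point of its wave front set do the $n$ covectors all lie in the closed future cone, or all in the closed past cone. The product is
\begin{equation}\label{product}
AB=\sum_{j\geq0}\frac1{j!}\big\langle A^{(j)}\otimes B^{(j)},\omega_2^{\otimes j}\big\rangle .
\end{equation}
For open $\Oo\subset M$, the kernels supported in $\Oo^n$ define a subalgebra $\A(\Oo)$. The free field is $\phi(f)(w)=\langle f,w\rangle$.

Given a smeared local Wick polynomial $F$, possibly with derivatives, and a real cutoff $\chi\in C_c^\infty(M)$, Bogoliubov's formula for the interaction $\lambda\chi V$ defines $R_\chi(F)\in\A[[\lambda]]$. We need three of its standard properties.

\begin{proposition}[\cite{BF,HW2,HW3,DF,HR}]\label{standard}
\leavevmode
\begin{enumerate}
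\item If $\operatorname{supp}F\cup\operatorname{supp}\chi\subset\Oo$, then $R_\chi(F)\in\A(\Oo)[[\lambda]]$.
\item If $\chi=\chi'$ near a compact causally convex set $K$, there is $S=1+O(\lambda)$ in $\A[[\lambda]]$ such that $R_\chi(F)=SR_{\chi'}(F)S^{-1}$ for all $F$ supported in $K$.
\item The coefficient of $\lambda^j$ in $R_\chi(\phi(f))$ has degree at most $1+j(k-1)$. Its homogeneous part of that degree is the coefficient of $\lambda^j$ in $\langle f,\Phi(w)\rangle$, where $\Phi(u)$ is the formal solution of
\begin{equation}\label{classical}
\Phi=u-\lambda G(\chi\Phi^k/k!).
\end{equation}
\end{enumerate}
\end{proposition}

The last property expresses that only connected graphs contribute, and that the terms of highest degree come from trees, which need no renormalization. Applying the second property along an exhaustion of $M$ removes the cutoff \cite{HW3}. One obtains interacting fields $F_\lambda\in\A[[\lambda]]$ such that, whenever $\chi=1$ near a compact causally convex set $K$, there is $S=1+O(\lambda)$ with
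\begin{equation}\label{conj}
F_\lambda=SR_\chi(F)S^{-1}\quad\text{for all $F$ supported in }K.
\end{equation}

Let $\Pol(\Oo)$ be the algebra of those $X\in\A[[\lambda]]$ that are polynomials in the fields $\phi_\lambda(f)$, $f\in C_c^\infty(\Oo)$, with coefficients in $\mathbb C[\lambda,\lambda^{-1}]$. Define $\W(\Oo)$ in the same way, using all $F_\lambda$ with $\operatorname{supp}F\subset\Oo$. Allowing division by $\lambda$ expresses that the coupling is not zero.

By a \textit{Hadamard functional} we mean
\begin{equation}\label{functional}
\ell(A)=\sum_n\langle a_n,w_n\rangle,
\end{equation}
where each $w_n\in C^\infty(M^n)$ is symmetric and is annihilated by $P$ in every variable. The continuous states on $\A$ have this form \cite{HRu}. By \eqref{product} and \cite[Theorem 8.2.13]{Ho}, this class is stable under left and right multiplication by elements of $\A$. We give $\A$ the weak topology defined by the Hadamard functionals, and $\A[[\lambda]]$ the product topology. A \textit{Hadamard state} of the interacting field is a series $\sum\lambda^j\ell_j$ of Hadamard functionals, extended linearly over $\mathbb C[[\lambda]]$. Normalization and positivity will play no role.

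For $K\subset M$ put $K^\perp=M\setminus(J^+(K)\cup J^-(K))$. We define the \textit{causal completion} of an open set from the inside:
\[
\widehat\Oo=\bigcup_{K\subset\Oo\text{ compact}}\operatorname{int}K^{\perp\perp}.
\]
This is a directed union of open causally convex sets. It is therefore open and causally convex, and each of its compact subsets lies in $\widehat{\Oo'}$ for some $\Oo'\Subset\Oo$. It contains $\Oo$, and hence $I^+(\Oo)\cap I^-(\Oo)$. Our problem is whether the observables in $\Oo$ generate those in $\widehat\Oo$.

Two ways of enlarging a region are well known. The time-slice property, proved in perturbation theory in \cite{CF}, passes to a domain of dependence. The timelike tube theorem passes to the timelike envelope, which is swept out by deforming timelike curves \emph{contained in} $\Oo$ with their endpoints fixed. It is due to Borchers \cite{Bo} and Araki \cite{Ar} in Minkowski space. Strohmaier \cite{St} proved it for free fields on spacetimes that are analytic in time, and Strohmaier and Witten \cite{SW1,SW2} for general theories with analytic states on analytic spacetimes.

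Neither principle enlarges the union of two small double cones around points $p\ll q$, although its causal completion contains $I^+(p)\cap I^-(q)$. That the algebras of two regions generate the algebra of the causal completion of their union is part of a tentative postulate of Haag \cite[Section III.4]{Ha}. Witten \cite[Section 3.3]{Wi} discusses whether the tube theorem extends to causal completions, and points out that a special case beyond the tube theorem was conjectured by Araki \cite{Ar}. Free massless fields are a known exception, by Huygens' principle. A mass does not help, as the following observation shows.

\begin{proposition}\label{free}
In Minkowski space let $\Oo=\Oo_-\cup\Oo_+$, where $\Oo_\pm=\{|t\mp T|+|x|<a\}$ and $0<a<T$. For every $m\geq0$ the free field has a smooth coherent state that agrees with the vacuum on $\A(\Oo)$ but not on $\A(\widehat\Oo)$.
\end{proposition}

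A positive answer must therefore use the interaction. We know of no earlier one, for two timelike separated regions, for any interacting field in four dimensions. Our main result is the following.

\begin{theorem}\label{main}
For every open set $\Oo\subset M$, the algebra $\Pol(\Oo)$ is dense in $\W(\widehat\Oo)$. Consequently, if two Hadamard states agree on all products
\[
\phi_\lambda(f_1)\cdots\phi_\lambda(f_n),\qquad n\geq0,\quad f_i\in C_c^\infty(\Oo),
\]
then they agree on $\W(\widehat\Oo)$.

In Minkowski space, with vacuum vector $\Psi_0$, density also holds when $\A$ carries the stronger topology of the seminorms $A\mapsto\|BA\Psi\|$, where $B\in\A$ and $\Psi\in\A\Psi_0$.
\end{theorem}

\begin{remark}
There is no assumption on conjugate points, on analyticity, or on the number and size of the components of $\Oo$. The data include the correlations between different components. The theorem concerns formal power series. Unlike \cite{Bo,Ar,SW1}, it is not a statement about von Neumann algebras, and we make no claim at a fixed numerical value of $\lambda$.
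\end{remark}

The leading terms of iterated commutators turn out to be higher order linearizations of the classical equation, in the sense of Kurylev, Lassas and Uhlmann \cite{KLU}; for separated sources and receivers see \cite{FLO}. We let several Gaussian beams interact along one null geodesic. With three beams of frequencies $1,1,-2$ this was done by Uhlmann and Zhai \cite{UZ}, and it yields the Jacobi weighted ray transform of Feizmohammadi and Oksanen \cite{FO1}. That transform can have a kernel when there are conjugate points, for instance on $\mathbb R\times S^3$. Our main new step is to superpose the weighted line integrals into a source for another beam, and to iterate. This multiplies the weight by all powers of a strictly increasing function. We then enlarge the set of usable sources step by step, as in the saturation method of control theory \cite{AS}.

Section \ref{linearization} computes the commutators. Section \ref{beams} treats the beams and the line sources. Theorem \ref{main} and Proposition \ref{free} are proved in Section \ref{proof}.

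\section{Commutators and higher order linearization}\label{linearization}

All norms below are taken over an arbitrary fixed compact set. For $f$ supported in a fixed compact set we have the energy estimates
\begin{equation}\label{energy}
\begin{split}
\|Gf\|_{L^\infty_tH^{s+1}_x}&\leq C\|f\|_{L^1_tH^s_x},\qquad s=0,1,\\
\|Gf\|_{H^{s+1}}&\leq C\|f\|_{H^s},\qquad s=-1,0,1,\dots
\end{split}
\end{equation}
The case $s=-1$ follows by duality from the case $s=0$ for $G_-$.

Consider the rooted trees with leaves labelled $0,\dots,n$ in which every internal vertex has exactly $k$ unordered children. Give the leaf $i$ the value $u_i$, and give an internal vertex the value $-G(c_1\cdots c_k)$, where $c_1,\dots,c_k$ are the values of its children. Let
\[
\U(u_0,\dots,u_n)
\]
be the sum of the values at the roots. This symmetric multilinear expression is defined when the $u_i$ are smooth and all but at most one have past compact support. It vanishes unless $n=j(k-1)$ for an integer $j$. If $\chi$ is inserted at each vertex, then $\lambda^j\U$ becomes the derivative $D^{n+1}\Phi(0)$ of the solution of \eqref{classical}.

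Let $w\in C^\infty(M)$, let $n\geq1$, and let $f_0,\dots,f_n$ be test functions. Transposing the Green operators on the path from the root to $w$ gives
\begin{equation}\label{defh}
\langle f_0,\U(w,Gf_1,\dots,Gf_n)\rangle=\langle h,w\rangle,\qquad h=h(f_0,\dots,f_n)\in C_c^\infty(M).
\end{equation}
Every vertex in \eqref{defh} is integrated over the compact set
\[
J^+\Big(\bigcup_{i\geq1}\operatorname{supp}f_i\Big)\cap J^-(\operatorname{supp}f_0),
\]
so a cutoff equal to $1$ near this set may be inserted at the vertices. We call $f_1,\dots,f_n$ \textit{ordered} if $t$ is smaller on $\operatorname{supp}f_i$ than on $\operatorname{supp}f_{i'}$ whenever $i<i'$.

\begin{lemma}\label{commutator}
Let $n=j(k-1)$ with $j\geq1$, and let $f_1,\dots,f_n,f_0$ be ordered, with $f_0$ last. Then, for a constant $c$,
\[
[\phi_\lambda(f_1),[\dots,[\phi_\lambda(f_n),\phi_\lambda(f_0)]\dots]]=\lambda^j\big(\ii^n\phi(h)+c\big)+O(\lambda^{j+1}).
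\]
\end{lemma}

\begin{proof}
By \eqref{conj} we may replace $\phi_\lambda(f)$ by $R_\chi(\phi(f))$, with $\chi=1$ near a compact causally convex set containing all the supports. Say that $\sum\lambda^iX_i$ has weight $d$ if $\deg X_i\leq d+i(k-1)$, and call the series of the homogeneous parts of these degrees its symbol. By \eqref{product}, the commutator of series of weights $d$ and $d'$ has weight $d+d'-2$. Its symbol is $\ii$ times the Poisson bracket
\[
\{A,B\}(w)=DB(w)\big[(G-G_-)A'(w)\big]
\]
of their symbols. By Proposition \ref{standard}, $R_\chi(\phi(f))$ has weight $1$ and symbol $\langle f,\Phi\rangle$. The iterated commutator thus has weight $1-n$. Its coefficient of $\lambda^i$ vanishes for $i<j$ and is affine for $i=j$. It remains to find the symbol.

Put $q=\lambda\chi\Phi^{k-1}/(k-1)!$. Then $D\Phi=(1+Gq)^{-1}$, and the gradient of $\langle f,\Phi\rangle$ is $a=(1+qG_-)^{-1}f$. The resolvent identity gives (cf.\ \cite{HR})
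\[
D\Phi[(G-G_-)a]=(1+Gq)^{-1}Gf-G_-(1+qG_-)^{-1}f .
\]
The last term is supported in $J^-(\operatorname{supp}f)$. The first term on the right is $D\Phi[Gf]$. It is supported in $J^+(\operatorname{supp}f)$ and depends only on the values of $\Phi$ there.

Suppose that a functional $X(u)$ depends only on the values of $\Phi(u)$ at times later than $\operatorname{supp}f$. It follows that $\{\langle f,\Phi\rangle,X\}=DX[Gf]$, and that this depends only on the values of $\Phi(u)$ at times $t\geq\min t(\operatorname{supp}f)$. Applying this to $f_n,\dots,f_1$ in turn, we find the symbol
\[
\ii^n\big\langle f_0,D^n\Phi(w)[Gf_1,\dots,Gf_n]\big\rangle .
\]
Its part linear in $w$ is $\ii^n\lambda^j\langle h,w\rangle$.
\end{proof}

\begin{lemma}\label{order}
Fix $w$, $f_0$, $n$ and an open set $\Oo_-$. If \eqref{defh} vanishes for all ordered $f_1,\dots,f_n\in C_c^\infty(\Oo_-)$, then it vanishes for all $f_1,\dots,f_n\in C_c^\infty(\Oo_-)$.
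\end{lemma}

\begin{proof}
Since $L^\infty_tH^2_x$ is an algebra, \eqref{energy} bounds \eqref{defh} by $C\prod_{i\geq1}\|f_i\|_{L^1_tH^1_x}$ for supports in a fixed compact set. Use a partition of unity in $t$, with intervals of length $\delta$ and bounded overlap, to split each $f_i$ into $O(\delta^{-1})$ pieces of norm $O(\delta)$. By symmetry, the terms whose $n$ intervals are pairwise disjoint vanish. There are $O(\delta^{1-n})$ other terms, each of size $O(\delta^n)$. Let $\delta\to0$.
\end{proof}

We are led to the following classical uniqueness statement, which will be proved in Section \ref{detw}.

\begin{proposition}\label{unique}
Let $\Oo_\pm\Subset M$ be open and $w\in C^\infty(M)$. Assume that
\begin{equation}\label{invisible}
\U(w,Gf_1,\dots,Gf_n)=0\quad\text{on }\Oo_+
\end{equation}
for all $n\geq1$ and $f_i\in C_c^\infty(\Oo_-)$. Then $w=0$ on $I^+(\Oo_-)\cap I^-(\Oo_+)$.
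\end{proposition}

We will use one more transposition. Let $\mathbf w=(w,Gf_1,\dots,Gf_l)$ with $l\geq0$ and $f_i\in C_c^\infty(M)$. There is a smooth function $v=v(f_0,\mathbf w)$, supported in $J^-(\operatorname{supp}f_0)$, such that
\begin{equation}\label{defv}
\langle f_0,\U(\mathbf w,G\sigma)\rangle=\langle\sigma,v\rangle
\end{equation}
for all smooth $\sigma$ with past compact support. It is a finite sum of terms $G_-(c_1G_-(c_2\cdots G_-f_0))$ with smooth $c_i$.

\section{Gaussian beams and line sources}\label{beams}

Let $\gamma$ be a future directed, affinely parametrized null geodesic defined near $[0,L]$, and let $\kappa\to+\infty$.

\medskip
\noindent\textbf{Fermi coordinates.} The exponential map of a parallel null frame gives coordinates $(s,z)$, $z\in\mathbb R^3$, with $\gamma(s)=(s,0)$ and
\[
g=2\,\dd s\,\dd z^1+(\dd z^2)^2+(\dd z^3)^2+O(|z|^2);
\]
see \cite{FO2}. Define the real symmetric matrix $D$ by
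\[
g^{-1}(\dd z^1,\dd z^1)=D(s)z\cdot z+O(|z|^3),
\]
and put $C=\operatorname{diag}(0,1,1)$.

\subsection{Construction of the beams}
Solve
\[
Y'=CZ,\qquad Z'=-DY,\qquad Y(0)=I,\quad Z(0)=\ii I .
\]
Then $Y^TZ-Z^TY=0$ and $Y^*Z-Z^*Y=2\ii I$ for all $s$. Hence $Y$ is invertible, $H=ZY^{-1}$ is symmetric, $H'+HCH+D=0$, and $B=\Im H$ satisfies $Y^*BY=I$. Set
\[
\psi=z^1+\tfrac12H(s)z\cdot z,\qquad b=(\det Y)^{-1/2},\quad b(0)=1 .
\]
Then $B>0$ and
\begin{equation}\label{detB}
(\det B)^{1/2}=|b|^2,\qquad 2b'+\operatorname{tr}(CH)\,b=0 .
\end{equation}
For $\alpha\in C_c^\infty((0,L))$ put
\[
E_\kappa[\alpha]=\alpha(s)b(s)\rho(z)e^{\ii\kappa\psi},
\]
where $\rho$ is a cutoff with small support, equal to $1$ near $0$. Changing $\rho$ has an exponentially small effect.

For families of test functions supported in a fixed compact set, write $f_\kappa\approx f'_\kappa$ if $\|f_\kappa-f_\kappa'\|_{H^{-1}}=o(\kappa^{-3/4})$. By \eqref{energy} this implies $\|Gf_\kappa-Gf'_\kappa\|_{L^2}=o(\kappa^{-3/4})$. For families supported in a fixed compact subset of the chart we have the criterion
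\begin{equation}\label{criterion}
\mathfrak a_\kappa(s,y)\to0\text{ in }L^2_sH^2_y\quad\Longrightarrow\quad\kappa e^{\ii\kappa z^1}\mathfrak a_\kappa(s,\kappa^{1/2}z)\approx0 .
\end{equation}
Indeed, $c(s,z)=\mathfrak a_\kappa(s,\kappa^{1/2}z)$ satisfies $\|\partial_1^jc\|_{L^2}=o(\kappa^{j/2-3/4})$ for $j\leq2$, and
\[
\kappa e^{\ii\kappa z^1}c=\partial_1\big(e^{\ii\kappa z^1}(-\ii c+\kappa^{-1}\partial_1c)\big)-\kappa^{-1}e^{\ii\kappa z^1}\partial_1^2c .
\]

The Riccati equation gives $g^{-1}(\dd\psi,\dd\psi)=O(|z|^3)$, and $\square_g\psi=\operatorname{tr}(CH)$ on $\gamma$. By \eqref{detB},
\[
PE_\kappa[\alpha]+2\ii\kappa E_\kappa[\alpha']=e^{\ii\kappa\psi}(\kappa^2r_3+\kappa r_1+r_0),
\]
with smooth $r_j=O(|z|^j)$ independent of $\kappa$. Therefore \eqref{criterion} gives
\begin{equation}\label{transport}
PE_\kappa[\alpha]\approx-2\ii\kappa E_\kappa[\alpha'].
\end{equation}

We also need the usual beams of high order \cite{Ra,FO2}, which exist regardless of conjugate points. There are a phase $\tilde\psi=\psi+O(|z|^3)$ and a finite sum $a=\sum_{j\geq0}\kappa^{-j}a_j$ of smooth functions, supported as close to $\gamma$ as we wish, such that $a_0=b$ on $\gamma$ and
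\[
\|P(ae^{\ii\kappa\tilde\psi})\|_{H^4(0<s<L)}=O(\kappa^{-1}).
\]
The source $f_\kappa[\alpha]=[P,\alpha](ae^{\ii\kappa\tilde\psi})$ is supported near $\gamma(\operatorname{supp}\alpha')$. By \eqref{energy} and Sobolev embedding,
\begin{equation}\label{exact}
Gf_\kappa[\alpha]=\alpha ae^{\ii\kappa\tilde\psi}+O_{C^1}(\kappa^{-1})=E_\kappa[\alpha]+o_{L^2}(\kappa^{-3/4}).
\end{equation}

\subsection{Superposition of line sources}
We identify parametrized null geodesics with their initial data in the bundle of future null vectors. Let $\Gamma$ be an open set of such geodesics, all defined near $[0,L]$.

\begin{lemma}\label{superposition}
Let $\mu\in C^\infty(\Gamma\times[0,L])$ vanish for $s$ outside a compact subset of $(0,L)$, and let $\gamma\in\Gamma$. There are $\sigma_\kappa\in C_c^\infty(M)$ such that
\begin{enumerate}
\item $\sigma_\kappa\approx\kappa E_\kappa[\mu(\gamma,\cdot)\overline b\,]$;
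\item $\langle\sigma_\kappa,v\rangle=0$ for every smooth $v$ that satisfies
\[
\int_0^L\mu(\beta,s)v(\beta(s))\,\dd s=0\quad\text{for all }\beta\in\Gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For small $p=(z_0,\zeta_0)\in\mathbb R^6$, let $\gamma_p\in\Gamma$ start at $(0,z_0)$ with covector $\zeta_s\,\dd s+\dd z^1+\zeta_0\cdot\dd z$. Here $\zeta_s=O(|p|^2)$ is fixed by the null condition. Define $T_s(p)=(z,\zeta)$ by requiring that $\gamma_p$ pass through $(s,z)$ with a covector equal to $\dd z^1+\zeta\cdot\dd z$ modulo $\dd s$. Then $T_s(0)=0$. By Hamilton's equations, the linearization of $T_s$ at $0$ is the flow of
\begin{equation}\label{linflow}
z'=C\zeta,\qquad\zeta'=-Dz .
\end{equation}

For a variation through null geodesics with Jacobi field $J$, the quantity $g(J,\dot\gamma_p)$ is constant along $\gamma_p$. It does not change when a multiple of $\dot\gamma_p$ is added to $J$. Thus
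\[
T_s^*(\dd z^1+\zeta\cdot\dd z)=\dd z_0^1+\zeta_0\cdot\dd z_0 .
\]
In particular $T_s$ is symplectic, and so preserves volume. Contracting this identity with $p\cdot\partial_p$ and comparing the terms of degree one and two gives
\begin{equation}\label{contact}
z_0^1+\tfrac12z_0\cdot\zeta_0=z^1+\tfrac12z\cdot\zeta+O(|p|^3).
\end{equation}
Along \eqref{linflow}, the vector $Y^T\zeta-Z^Tz=Y^T(\zeta-Hz)$ is constant and equals $\zeta_0-\ii z_0$. Since $\overline YY^T=B^{-1}$, we get
\begin{equation}\label{wigner}
\begin{split}
|p|^2&=Q_s(z,\zeta)+O(|p|^3),\\
Q_s(z,\zeta)&=Bz\cdot z+B^{-1}(\zeta-(\Re H)z)\cdot(\zeta-(\Re H)z).
\end{split}
\end{equation}

Let $\rho_1(p)$ be a cutoff with small support, equal to $1$ near $0$, and put
\[
\Theta(p)=z_0^1+\tfrac12z_0\cdot\zeta_0+\tfrac{\ii}4|p|^2 .
\]
Define $\sigma_\kappa$ by
\[
\langle\sigma_\kappa,v\rangle=\frac{\kappa^{5/2}}{(4\pi)^{3/2}}\int\rho_1(p)e^{\ii\kappa\Theta(p)}\int_0^L\mu(\gamma_p,s')v(\gamma_p(s'))\,\dd s'\,\dd p .
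\]
Property (2) is immediate. Use the coordinate $s$ as the parameter on $\gamma_p$, and change variables by $T_s$. This shows that $\sigma_\kappa$ is the test function
\[
\sigma_\kappa(s,z)=\frac{\kappa^{5/2}}{(4\pi)^{3/2}}e^{\ii\kappa z^1}\int c(s,z,\zeta)e^{\ii\kappa\Theta_1(s,z,\zeta)}\,\dd\zeta,\qquad\Theta_1=\Theta\circ T_s^{-1}-z^1,
\]
where $c\in C_c^\infty$ and $c(s,0,0)=\mu(\gamma,s)$. By \eqref{contact} and \eqref{wigner},
\[
\Theta_1=\tfrac12z\cdot\zeta+\tfrac\ii4Q_s(z,\zeta)+O(|(z,\zeta)|^3).
\]
Moreover $\Im\Theta_1\geq c_0|(z,\zeta)|^2$ on $\operatorname{supp}c$, with $c_0>0$.

Substitute $(z,\zeta)=\kappa^{-1/2}(y,\theta)$. The integrand and its $y$-derivatives of order at most two converge pointwise and are bounded by a fixed Gaussian in $(y,\theta)$. Hence $\sigma_\kappa=\kappa e^{\ii\kappa z^1}\mathfrak a_\kappa(s,\kappa^{1/2}z)$, where $\mathfrak a_\kappa$ converges in $L^2_sH^2_y$ to
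\[
\frac{\mu(\gamma,s)}{(4\pi)^{3/2}}\int e^{\frac\ii2y\cdot\theta-\frac14Q_s(y,\theta)}\,\dd\theta=\mu(\gamma,s)(\det B)^{1/2}e^{\frac\ii2Hy\cdot y}.
\]
Property (1) follows from \eqref{detB} and \eqref{criterion}.
\end{proof}

\subsection{Interaction of the beams}
Call a family $u=u_\kappa$ of smooth functions \textit{concentrated} if
\[
\|u\|_{L^2}=O(\kappa^{-3/4}),\qquad\|u\|_{L^1}=o(\kappa^{-3/4}).
\]
Call it \textit{tame} if in addition $\|u\|_{L^\infty}=O(1)$ and $\|u\|_{H^1}=O(\kappa^{1/4})$. The families $E_\kappa[\alpha]$ and $Gf_\kappa[\alpha]$ are tame. Every smooth family of the form $E_\kappa[\alpha]+o_{L^2}(\kappa^{-3/4})$ is concentrated.

\begin{lemma}\label{interaction}
Let $u_1$ be concentrated and $u_2,\dots,u_k$ tame, all supported in the future of a fixed compact set. For fixed $f_0$ and $\mathbf w$, with $v$ as in \eqref{defv},
\[
\langle f_0,\U(\mathbf w,u_1,\dots,u_k)\rangle=-\langle u_1\cdots u_k,v\rangle+o(\kappa^{-3/2}).
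\]
\end{lemma}

\begin{proof}
Insert a fixed cutoff $\chi$ at the vertices. Both classes of families are preserved by multiplication by a tame family or by a fixed smooth function. If $u$ is concentrated, then $\kappa^{3/4}\chi u\to0$ weakly in $L^2$, hence strongly in $H^{-1}$. So
\begin{equation}\label{gain}
\|G(\chi u)\|_{L^2}=o(\kappa^{-3/4}),
\end{equation}
and $G(\chi u)$ is concentrated. If $u$ is tame, then by \eqref{energy} the family $G(\chi u)$ is $O(\kappa^{-3/4})$ in $H^1$ and in $L^\infty_tH^1_x$, and $O(\kappa^{1/4})$ in $L^\infty_tH^2_x$. The inequality $\|\cdot\|_{L^\infty_x}^2\leq C\|\cdot\|_{H^1_x}\|\cdot\|_{H^2_x}$ in three dimensions shows that it is tame.

Call the leaves $u_1,\dots,u_k$ marked. By \eqref{defv}, the trees in which they are the $k$ children of one vertex contribute $-\langle u_1\cdots u_k,v\rangle$.

In any other tree, take the root of the smallest subtree containing all marked leaves. Let $c_1,\dots,c_k$ be the values of its children, where $c_1$ is the one involving $u_1$. The tree contributes $\langle\chi c_1\cdots c_k,v'\rangle$, with $v'$ smooth and independent of $\kappa$. The factor $c_1$ is concentrated. Each other factor is tame if it involves a marked leaf, and is independent of $\kappa$ otherwise. By minimality at least one of them is tame.

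Some child involving a marked leaf is not itself a leaf, so its value is $o(\kappa^{-3/4})$ in $L^2$ by \eqref{gain}. Estimate $c_1$ and one tame factor in $L^2$, choosing the pair so as to include this child, and estimate the remaining factors in $L^\infty$. The result is $o(\kappa^{-3/2})$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We first prove Proposition \ref{unique}. It determines the leading terms of the elements of $\Pol(\Oo)$, and an induction then takes care of the higher powers of $\lambda$.

\subsection{Determination of $w$}\label{detw}
Under the assumptions of Proposition \ref{unique}, call a set of test functions \textit{invisible} if \eqref{invisible} holds for all $n\geq1$ and all $f_i$ in the set. By Zorn's lemma, $C_c^\infty(\Oo_-)$ lies in a maximal invisible set $\Ss$. By multilinearity, $\Ss$ is a linear space. Let $\Omega$ be the union of all open sets $N$ with $C_c^\infty(N)\subset\Ss$. A partition of unity gives $C_c^\infty(\Omega)\subset\Ss$.

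Let $\mathcal V$ be the set of the functions $v(f_0,\mathbf w)$ in \eqref{defv} for which $f_0\in C_c^\infty(\Oo_+)$ and
\begin{equation}\label{defV}
\langle f_0,\U(\mathbf w,G\sigma_1,\dots,G\sigma_k)\rangle=0\quad\text{for all }\sigma_1,\dots,\sigma_k\in\Ss .
\end{equation}
The sources occurring in $\mathbf w$ are not required to lie in $\Ss$.

\begin{lemma}\label{enlarge}
If $\sigma\in C_c^\infty(M)$ and $\langle\sigma,v\rangle=0$ for all $v\in\mathcal V$, then $\sigma\in\Ss$.
\end{lemma}

\begin{proof}
We prove \eqref{invisible} for nonempty lists made of $j$ copies of $\sigma$ and any number of elements of $\Ss$, by induction on $j$. The case $j=0$ holds by definition. For $j\geq1$, remove one copy of $G\sigma$ from the arguments of $\U$ and call the rest $\mathbf w$. The induction hypothesis gives \eqref{defV} for every $f_0\in C_c^\infty(\Oo_+)$. Thus $v(f_0,\mathbf w)\in\mathcal V$, and \eqref{defv} vanishes. So $\Ss\cup\{\sigma\}$ is invisible, and maximality applies.
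\end{proof}

\begin{lemma}\label{segment}
If both endpoints of a null geodesic segment lie in $\Omega$, then the whole segment does.
\end{lemma}

\begin{proof}
Parametrize the segment by $[0,L]$, directed to the future. Choose a small $\epsilon>0$ and a small open neighborhood $\Gamma$ of the segment such that every $\gamma\in\Gamma$ maps $[0,2\epsilon]\cup[L-2\epsilon,L]$ into $\Omega$. Choose the parallel frames smoothly in $\gamma$, so that $b=b(\gamma,s)$ is smooth.

Let $\eta\geq0$ be smooth, positive exactly on $(\epsilon,L-\epsilon)$, and equal to $1$ on $[2\epsilon,L-2\epsilon]$. Let $\tilde\eta\in C_c^\infty((0,L))$ equal $1$ on $\operatorname{supp}\eta$. Put
\[
\tau(\gamma,s)=\int_0^s\eta^{k-1}|b|^{k-1}\,\dd s',\qquad\mu_N=\tau^N\tau'/\,\overline b ,
\]
where $\tau'=\partial_s\tau$. We prove two statements for every $N\geq0$.
\begin{itemize}
\item[$(A_N)$] For each $\gamma\in\Gamma$ there are $F_\kappa\in\Ss$, supported in a fixed compact set, with $GF_\kappa=E_\kappa[\tilde\eta\tau^N]+o_{L^2}(\kappa^{-3/4})$.
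\item[$(B_N)$] $\int_0^L\mu_N(\gamma,s)v(\gamma(s))\,\dd s=0$ for all $\gamma\in\Gamma$ and $v\in\mathcal V$.
\end{itemize}
The sources $f_\kappa[\eta]$ and $f_\kappa[\tilde\eta]$ can be taken in $C_c^\infty(\Omega)$. So $(A_0)$ follows from \eqref{exact}.

\smallskip
\textbf{Assume $(A_N)$.} Let $r=(k+1)/2$ and $\kappa'=r\kappa/(r-1)$. Take
\[
u_1=GF_\kappa,\qquad u_2=\dots=u_r=Gf_\kappa[\eta],\qquad u_{r+1}=\dots=u_k=\overline{Gf_{\kappa'}[\eta]} .
\]
All these sources lie in $\Ss$. For $v\in\mathcal V$, \eqref{defV} and Lemma \ref{interaction} give $\langle u_1\cdots u_k,v\rangle=o(\kappa^{-3/2})$. Replace the $u_i$ by their leading terms one at a time, starting with $u_1$. By the Cauchy--Schwarz inequality each replacement costs $o(\kappa^{-3/2})$. The oscillations cancel, since $(k-r)\kappa'=r\kappa$, and the product becomes
\[
\tau^N\eta^{k-1}b\,|b|^{k-1}\rho^ke^{-r\kappa Bz\cdot z}.
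\]
Integrating in $z$ and using \eqref{detB}, we obtain
\[
0=\lim_{\kappa\to\infty}\Big(\frac{r\kappa}\pi\Big)^{3/2}\langle u_1\cdots u_k,v\rangle=\int_0^L\mu_N(\gamma,s)v(\gamma(s))\,\dd s .
\]
This is $(B_N)$.

\smallskip
\textbf{Now assume $(B_N)$.} Fix $\gamma\in\Gamma$. Lemmas \ref{superposition} and \ref{enlarge} give $\sigma_\kappa\in\Ss$ with $\sigma_\kappa\approx\kappa E_\kappa[\tau^N\tau']$. If $\operatorname{supp}\rho$ is small, $E_\kappa[\tilde\eta'\tau^{N+1}]$ is supported in $\Omega$. Thus
\[
F_\kappa=-2\ii\big((N+1)\sigma_\kappa+\kappa E_\kappa[\tilde\eta'\tau^{N+1}]\big)\in\Ss .
\]
Since $\tilde\eta\tau'=\tau'$, \eqref{transport} gives $F_\kappa\approx PE_\kappa[\tilde\eta\tau^{N+1}]$. Applying $G$ proves $(A_{N+1})$.

\smallskip
The function $\tau$ is strictly increasing on $[\epsilon,L-\epsilon]$, so the polynomials in $\tau$ are dense in $C([\epsilon,L-\epsilon])$. Hence the statements $(B_N)$ imply that every $v\in\mathcal V$ vanishes on
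\[
\bigcup_{\gamma\in\Gamma}\gamma((\epsilon,L-\epsilon)).
\]
This set is open, because each map $\gamma\mapsto\gamma(s)$ is a submersion. By Lemma \ref{enlarge} it lies in $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Every $v\in\mathcal V$ vanishes where $t>\sup t(\Oo_+)$, so this region lies in $\Omega$ by Lemma \ref{enlarge}. Every future inextendible null geodesic enters it. By Lemma \ref{segment}, a future directed null geodesic that starts in $\Omega$ stays in $\Omega$.

If $x\ll y$, follow a future directed null geodesic from $x$ to its first point on $\partial I^-(y)$. By global hyperbolicity, that point equals $y$ or is joined to $y$ by a null geodesic. So at most two null segments lead from $x$ to $y$, and therefore $I^+(\Oo_-)\subset\Omega$. Since $u=GPu$ for test functions $u$, we conclude that
\begin{equation}\label{arbitrary}
\U(w,u_1,\dots,u_n)=0\ \text{ on }\Oo_+\qquad\text{for all }n\geq1,\ u_i\in C_c^\infty(I^+(\Oo_-)).
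\end{equation}

Suppose that $w(x_1)\neq0$ at some $x_1\in I^+(\Oo_-)\cap I^-(\Oo_+)$. There are nontrivial future directed null segments from $x_1$ to a point $x_2$, and from $x_2$ to a point of $\Oo_+$; if one segment suffices, subdivide it. Choose neighborhoods $N_i\subset I^+(\Oo_-)$ of $x_i$ such that $w\neq0$ on $N_1$ and $t$ is smaller on $N_1$ than on $N_2$.

In \eqref{arbitrary} take two groups of $k-1$ functions. The $i$th group consists of some $h_i\in C_c^\infty(N_i)$ and $k-2$ functions in $C_c^\infty(N_i)$ that equal $1$ on $\operatorname{supp}h_i$. The trees have two internal vertices. Since $N_1\cap N_2=\emptyset$, a tree can contribute only if the children of the lower vertex are $w$ and one whole group. As $h_1G(h_2w)=0$, only $G(h_2G(h_1w))$ remains. Since $h_2$ and $f=h_1w$ are arbitrary,
\[
Gf(x_2)\,G_-f_0(x_2)=0\qquad\text{for all }f\in C_c^\infty(N_1),\ f_0\in C_c^\infty(\Oo_+).
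\]

Extend the first segment slightly beyond $x_2$, and apply \eqref{exact} with $\alpha=1$ except very near its ends. One part of the source lies in $N_1$. The other is later than $x_2$ and does not affect the value there. Since $b\neq0$, we obtain $f\in C_c^\infty(N_1)$ with $Gf(x_2)\neq0$. Reversing time gives $f_0\in C_c^\infty(\Oo_+)$ with $G_-f_0(x_2)\neq0$. This is a contradiction.
\end{proof}

\subsection{Determination of the leading terms}
Let $\mathcal H(\Oo)$ be the set of the functions $h$ in Lemma \ref{commutator} with $f_0,\dots,f_n\in C_c^\infty(\Oo)$.

\begin{lemma}\label{completion}
A smooth solution of $Pw=0$ that annihilates $\mathcal H(\Oo)$ vanishes on $\widehat\Oo$.
\end{lemma}

\begin{proof}
Let $x\in\mathcal D=I^+(\Oo)\cap I^-(\Oo)$. Choose nonempty open sets $\Oo_\pm\Subset\Oo\cap I^\pm(x)$. Lemma \ref{order} and Proposition \ref{unique} give $w(x)=0$. Thus $w=0$ on $\mathcal D$.

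Let $K\subset\Oo$ be compact, with $|t|<T$ on $K$. The closed sets
\[
K_\pm=\big(J^\pm(K)\cup\{\pm t\geq T\}\big)\setminus\mathcal D
\]
are disjoint, since $J^+(K)\cap J^-(K)\subset\mathcal D$. Take a smooth $\theta$ equal to $1$ near $K_+$ and to $0$ near $K_-$. Then $f=P(\theta w)$ vanishes on $J^+(K)\cup J^-(K)$. Also $\theta w=0$ for $t\leq-T$ and $(1-\theta)w=0$ for $t\geq T$, so $w=Gf-G_-f$.

If $x\in K^{\perp\perp}$, then $J^\pm(x)\subset J^+(K)\cup J^-(K)$. Hence $Gf=0$ on $I^-(x)$ and $G_-f=0$ on $I^+(x)$. By continuity $w(x)=0$.
\end{proof}

\begin{lemma}\label{leading}
If a Hadamard functional $\ell$ vanishes on the coefficient $X_0$ of every $X=\sum\lambda^jX_j\in\Pol(\Oo)$, then it vanishes on $\A(\widehat\Oo)$.
\end{lemma}

\begin{proof}
These coefficients form a unital subalgebra of $\A$. By Lemma \ref{commutator} it contains $\phi(h)$ for all $h\in\mathcal H(\Oo)$. By \eqref{product} and induction on $n$, it contains the polynomials $w\mapsto\langle h_1,w\rangle\cdots\langle h_n,w\rangle$ with $h_i\in\mathcal H(\Oo)$. The functions $w_n$ in \eqref{functional} therefore satisfy $w_0=0$ and
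\[
\langle h_1\otimes\dots\otimes h_n,w_n\rangle=0 .
\]
Lemma \ref{completion} allows us to replace the $h_i$, one at a time, by arbitrary elements of $C_c^\infty(\widehat\Oo)$. So $w_n=0$ on $\widehat\Oo^n$.
\end{proof}

\subsection{Determination of all orders}
A continuous linear functional on $\A[[\lambda]]$ has the form
\[
\Lambda(X)=\sum_{j=0}^N\ell_j(X_j)
\]
with Hadamard functionals $\ell_j$. By the Hahn--Banach theorem, density follows from this claim: \emph{for every open $\Oo$, if $\Lambda$ vanishes on $\Pol(\Oo)$, then it vanishes on $\W(\widehat\Oo)$.} We use induction on $N$, starting from the empty sum.

Since $\lambda^N\Pol(\Oo)\subset\Pol(\Oo)$, Lemma \ref{leading} shows that $\ell_N$ vanishes on $\A(\widehat\Oo)$. Let $W\in\W(\widehat\Oo)$. Choose $\Oo'\Subset\Oo$ with $W\in\W(\widehat{\Oo'})$. Since $\widehat\Oo$ is causally convex, there is a compact causally convex $K\subset\widehat\Oo$ that contains $\Oo'$ and the supports of the finitely many fields in $W$. Take $\chi\in C_c^\infty(\widehat\Oo)$ equal to $1$ near $K$, and $S$ as in \eqref{conj}. By Proposition \ref{standard},
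\[
S^{-1}XS\in\A(\widehat\Oo)[[\lambda]]\qquad\text{for }X\in\Pol(\Oo')\text{ and for }X=W .
\]
The continuous functional
\[
\Lambda'(X)=\ell_N\big((S^{-1}XS)_N\big)
\]
thus vanishes on $\Pol(\Oo')$ and on $W$. Because $S=1+O(\lambda)$, the difference $\Lambda-\Lambda'$ involves only $X_0,\dots,X_{N-1}$. It vanishes on $\Pol(\Oo')$, and hence on $W$ by the induction hypothesis. So $\Lambda(W)=0$, which proves the claim.

If two Hadamard states agree on the products of fields in $\Oo$, they agree on $\Pol(\Oo)$, since multiplication by $\lambda$ is injective on $\mathbb C[[\lambda]]$. Each coefficient of their difference is continuous, so they agree on $\W(\widehat\Oo)$.

\smallskip
\textbf{Finally, let $M$ be Minkowski space}, with $\omega_2$ the vacuum two-point function and with the stronger topology on $\A$. Left and right multiplications are continuous, so the induction above applies once Lemma \ref{leading} is known for all continuous functionals. These are finite sums of functionals $\langle\Psi',BA\Psi\rangle$, with $\Psi'$ arbitrary in the Fock space. On elements with smooth kernels they have the form \eqref{functional}, where the $w_n$ are now distributions.

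Lemma \ref{completion} extends to distributions in this case. Indeed, $h(f_0,\dots,f_n)$ is covariant under translations. If a distributional solution $w$ annihilates $\mathcal H(\Oo)$ and $\Oo'\Subset\Oo$, its mollifications at small scales annihilate $\mathcal H(\Oo')$, and so vanish on $\widehat{\Oo'}$. Hence $w=0$ on $\widehat\Oo$.

The proof of Lemma \ref{leading} now gives $w_n=0$ on $\widehat\Oo^n$. Elements with kernels in $C_c^\infty(\widehat\Oo^n)$ are dense in $\A(\widehat\Oo)$ for the present seminorms. This is because mollified kernels converge in the H\"ormander topology, for which the product and the vacuum state are sequentially continuous \cite{HW1,HRu}. Theorem \ref{main} is proved. \qed

\subsection{The free field}
\begin{proof}[Proof of Proposition \ref{free}]
Let $a<a'<T$, and let $\theta\in C_c^\infty(\{|x|<a'\})$ be real and equal to $1$ near $\{|x|\leq a\}$. On the space of real solutions with Cauchy data in $H^1\times L^2$, let $\Pi_\pm$ multiply the data at $t=\pm T$ by $\theta$. The kernel of $G-G_-$ is smooth at timelike separation, so the operators $\Pi_\pm\Pi_\mp$ are compact and have smooth values. Likewise $\Pi_\pm u$ is smooth if the data of $u$ at $t=0$ are supported in $\{|x|<T-a'\}$.

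Take an infinite-dimensional space of such $u$ whose nonzero elements have nonsmooth data. By the Fredholm alternative, the system
\[
u_\pm+\Pi_\pm\Pi_\mp u_\mp=\Pi_\pm u
\]
is solvable for some nonzero $u$ in this space, and $u_\pm$ are then smooth. The solution
\[
w=u-\Pi_+u_+-\Pi_-u_-=(1-\Pi_\pm^2)(u-\Pi_\mp u_\mp)
\]
has zero data near $\{t=\pm T,\ |x|\leq a\}$. It is singular at a point of $\{t=0,\ |x|<T-a'\}\subset\widehat\Oo$. Mollifying in $x$ gives a smooth solution with compactly supported data that vanishes on $\Oo$ but not on $\widehat\Oo$. The coherent state with this mean value has the required properties.
\end{proof}

\end{document}
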